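\documentclass[onecolumn,notitlepage,amsmath,amssymb,11pt,pra,a4paper]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The memory cost of Heisenberg scaling in quantum metrology with Markov generated states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markov dynamics can generate probe states whose Heisenberg scaling survives noise. In this paper we determine how large the memory of the generating system has to be. For a fixed Markov chain and arbitrary noise, the quantum Fisher information of $n$ probes is either $O(n)$ or asymptotically quadratic, and we give the exact criterion. For efficiently monitored noise followed by a phase rotation, $O(\log n)$ memory qubits suffice to approach the best Heisenberg constant allowed by any strategy, and an explicit channel needs this many to reach Heisenberg scaling at all. Without efficient monitoring the worst case cost is $\Theta(n)$ qubits. In particular, we find a channel whose Fisher information grows as $4n^2$ with noiseless ancillas, but is below $15n$ for every entangled probe without them.
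\end{abstract}

\maketitle

\section{Introduction}

Entanglement can improve the precision with which a parameter $\theta$ of a quantum channel is estimated. When the channel acts in parallel on $n$ probes, the quantum Fisher information (QFI) of the final state grows linearly in $n$ for uncorrelated inputs (standard scaling), and can grow quadratically for entangled ones (Heisenberg scaling) \cite{GLM}.

Noise usually removes the quadratic term \cite{Fujiwara,Escher,DKG}. If unlimited noiseless ancillas are available, it can be kept precisely when the `Hamiltonian not in Kraus span' (HNKS) condition holds, and its optimal coefficient is known \cite{ZJ,Kurdzialek}. Less is understood about how much of this resource is needed. In the standard examples ancillas improve the QFI by a constant factor \cite{DM,Huang}, and their minimal dimension has been studied for a single channel use \cite{Naikoo}. They can be dispensed with for Lindblad noise under fast error correction \cite{ZMJ}, and for certain sequential schemes \cite{LiuYang}. For parallel schemes without ancillas, HNKS is necessary, and its sufficiency has been checked for particular families, see \cite{Trombetti} for a recent account.

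Catana and Gu\c{t}\u{a} \cite{CG} proposed a scheme in which the probes are emitted by a quantum Markov chain, so that they form a matrix product state \cite{Jarzyna}, and the environment of each probe is monitored. For a memory with two primitive `dynamical phases', they argued that the scaling is quadratic unless the measurement record reveals the phase, and confirmed this in a qubit example. Monitoring has since been shown to restore Heisenberg scaling in several models \cite{Plenio,Gefen,Albarelli}. For noiseless Markov outputs, the QFI is linear for irreducible chains \cite{Guta,Girotti} and can be quadratic when phases coexist \cite{Macieszczak}. The selection of a phase by a classical record has been analysed in \cite{Benoist}.

Our goal is to find out when Markov generated probes reach the Heisenberg scaling permitted by HNKS, and at what cost. We first turn the criterion of \cite{CG} into a theorem valid for every finite memory, every channel and every kind of monitoring. We then show that a fixed memory is in general not enough. The number of memory qubits needed in the worst case, among channels satisfying HNKS, is as follows.
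\begin{center}
\begin{tabular}{l|c|l}
class of channels & memory qubits & \\ \hline
qubit probes & $1$ & section \ref{sec.setup}\\
efficiently monitored noise and a rotation (the model of \cite{CG}) & $\Theta(\log n)$ & Theorems \ref{th.achieve} and \ref{th.log}\\
arbitrary, or no monitoring & $\Theta(n)$ & Theorem \ref{th.linear}
\end{tabular}
\end{center}
The first row and the upper bound in the last row follow from \cite{ZJ}. The second row and the lower bound in the last row are our main results. The latter also shows that HNKS is \emph{not} sufficient for Heisenberg scaling in parallel schemes without ancillas. To our knowledge it is the first example in which ancillas change the scaling exponent of such schemes.

Section \ref{sec.setup} introduces the setting, and section \ref{sec.fixed} treats a fixed Markov chain. In section \ref{sec.achieve} we construct optimal probes with logarithmic memory. Sections \ref{sec.linear} and \ref{sec.log} contain the two examples giving the lower bounds, and we close with some open questions.

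\section{Metrology with a finite memory}\label{sec.setup}

In this section we describe the scheme and recall the benchmark set by ancilla assisted strategies. The properties (A1)--(A4) of the QFI used below are collected in the appendix. All spaces are finite dimensional, and $C$ denotes constants whose value may change from line to line.

One use of the channel is a smooth family of isometries $W_\theta:\mathbb{C}^d\to\mathcal{H}_O\otimes\mathcal{H}_E$. The output $O$ contains everything available to the experimenter, including any measurement record, and $E$ is the rest of the environment. We call the monitoring \emph{efficient} if
\begin{equation}\label{eq.efficient}
W_\theta=\sum_c A^\theta_c\otimes|c\rangle\otimes|c\rangle_E ,
\end{equation}
where the first copy of the outcome $c$ belongs to $O$. In the model of \cite{CG} the noise is followed by a rotation, $A_c^\theta=e^{-i\theta G}A_c$.

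The probes are emitted by a memory $A$ of dimension $D$, with a pure initial state $\psi$, through a $\theta$-independent isometry $V=\sum_bK_b\otimes|b\rangle$. Its transition operator is $Z(\rho)=\sum_bK_b\rho K_b^\dagger$. With $U=(\one\otimes W_\theta)V$, the joint and the accessible states after $n$ steps are
\[
\Psi_n=U_n\cdots U_1\psi,\qquad \rho_n=\Tr_E|\Psi_n\rangle\langle\Psi_n| ,
\]
where $U_k$ creates the $k$th output. As in \cite{CG}, the memory is kept until the final measurement and there is no feedback. The figure of merit is the QFI $F_n$ of $\rho_n$ at a given $\theta$. For efficient monitoring it is the classical Fisher information of the record plus the average QFI of the conditional state.

We write $\bar X=\sum_iX^{(i)}$ for the sum of a one-probe operator over the probes under consideration. The Hamiltonian and the Kraus span of the channel are
\[
H=iW^\dagger\dot W,\qquad \mathcal{S}=\{W^\dagger(\one\otimes X_E)W: X_E=X_E^\dagger\}.
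\]
For efficient monitoring, $\mathcal{S}$ is spanned by the operators $E_c=A_c^{\theta\dagger}A_c^\theta$. Let
\begin{equation}\label{eq.kappa}
\kappa_*=4\min_{s\in\mathcal{S}}\|H-s\|^2=\max_{\xi_0,\xi_1}\,[\Tr H(\xi_0-\xi_1)]^2 ,
\end{equation}
where the maximum is over pairs of probe states which produce the same state of $E$. The second equality is the duality between the operator and trace norms. HNKS is the condition $\kappa_*>0$. With unlimited noiseless ancillas the optimal QFI is $\kappa_*n^2+o(n^2)$, for parallel \cite{ZJ} and for adaptive \cite{Kurdzialek} strategies, and it is $O(n)$ if $\kappa_*=0$.

The value $\kappa_*$ is attained by $(|0\rangle\psi_0^{\otimes n}+|1\rangle\psi_1^{\otimes n})/\sqrt2$, where $\psi_a$ purify an optimal pair $\xi_a$. Indeed, the environment cannot tell the two branches apart, while they acquire phases at the rates $n\Tr H\xi_a$. For qubit probes the optimal $\xi_a$ can be taken pure, so the chain $K_b={\rm diag}(\langle b|\psi_0\rangle,\langle b|\psi_1\rangle)$ with $D=2$ is optimal. In general, a memory of $O(n)$ qubits can store the whole state and release the probes one by one. The question is whether less will do.

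\section{Scaling for a fixed Markov chain}\label{sec.fixed}

We begin with a chain which does not depend on $n$. It may have transient states, periodic components and any number of phases, and the channel is arbitrary.

Let $P$ project onto the span of the supports of all stationary states of $Z$. We use three standard facts \cite{Wolf}. The range of $P$ is invariant under all $K_b$. There is $0<\mu<1$ such that
\begin{equation}\label{eq.transient}
\|(\one-P)U_k\cdots U_1\chi\|\le C\mu^k\|\chi\|
\end{equation}
for every vector $\chi$ of the memory and a spectator system. Finally, consider the map $Y\mapsto PZ^*(Y)P$ on operators $Y=PYP$. Every such operator is the sum of a fixed point and a term $Y-PZ^*(Y)P$, and the fixed points commute with all $K_bP$.

Applying the last fact to $P(iU^\dagger\dot U)P$ gives Hermitian operators $\Gamma=P\Gamma P$ and $Y=PYP$ with
\begin{equation}\label{eq.poisson}
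PeP=0,\qquad e:=iU^\dagger\dot U-\Gamma-Y+Z^*(Y),\qquad \Gamma UP=U\Gamma .
\end{equation}
Write $\Gamma=\sum_ag_aP_a$ with distinct $g_a$ and $\sum_aP_a=P$. The $P_a$ are the dynamical phases, grouped according to the stationary mean $g_a$ of $H$. By Uhlmann's theorem, $\|P_a\rho_nP_b\|_1$ is the root fidelity between the unnormalised states of the environment in the branches $P_a\Psi_n$ and $P_b\Psi_n$.

\begin{theorem}\label{th.fixed}
The limit $\kappa=\lim F_n/n^2$ exists, and equals the limit of the QFI $f_n$ of the family $e^{-it\Gamma}\rho_ne^{it\Gamma}$. If $\|P_a\rho_nP_b\|_1$ does not tend to zero for some $a\ne b$, then $\kappa>0$. Otherwise all these fidelities decay exponentially and $F_n=O(n)$.
\end{theorem}

For efficient monitoring and two phases, (A3) gives $\kappa=4(g_0-g_1)^2\lim\E[p_0^np_1^n]$, where $p_a^n$ are the posterior weights of the phases. This is the phase purification criterion of \cite{CG}, now with its constant.

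\begin{proof}
\emph{Reduction to a rotation of the memory.} We use the Poisson equation \eqref{eq.poisson} in the way familiar from limit theorems for Markov chains. Let $\Delta=i\dot U-U\Gamma-UY+YU$, so that $U^\dagger\Delta=e$. Let $\Xi_k$ be the vector $\Psi_n$ with $U_k$ replaced by $\Delta$. For $j<k$ we have $\langle\Xi_j|\Xi_k\rangle=\langle\chi|e|\Psi_{k-1}\rangle$ with $\chi=U_{k-1}\cdots U_{j+1}\Delta\Psi_{j-1}$. By \eqref{eq.transient} and $PeP=0$ this is at most $C\mu^{k-j}$ in modulus. Hence $\|\sum_k\Xi_k\|^2=O(n)$.

In the sum $\sum_k\Xi_k$ the terms containing $Y$ telescope. Moreover $\|(\Gamma U-U\Gamma)\Psi_k\|\le C\mu^k$, so an operator $\Gamma$ inserted after step $k$ can be moved to the end with error $C\mu^k$. Therefore $\|i\dot\Psi_n-n\Gamma\Psi_n\|=O(\sqrt n)$, and (A1), (A2) give
\begin{equation}\label{eq.reduction}
\sqrt{F_n}=n\sqrt{f_n}+O(\sqrt n).
\end{equation}
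We have $\rho_{n+1}=\mathcal{T}(\rho_n)$ for the channel $\mathcal{T}(X)=\Tr_E(UXU^\dagger)$, which acts trivially on earlier outputs. Monotonicity and (A2) yield $\sqrt{f_{n+1}}\le\sqrt{f_n}+C\mu^n$. Thus $f_n$ converges, and its limit is $\kappa$.

\emph{The criterion.} Let $X_n=\sum_{a\neq b}P_a\rho_nP_b$. Since $P_a[\Gamma,\rho_n]P_b=(g_a-g_b)P_a\rho_nP_b$, (A1) gives $\|X_n\|_1\le C\sqrt{f_n}$. Conversely, (A4) with $\rho'=\sum_aP_a\rho_nP_a+(\one-P)\rho_n(\one-P)$ gives
\begin{equation}\label{eq.fX}
f_n\le C(\|X_n\|_1+\mu^n).
\end{equation}
So $\kappa=0$ if and only if $X_n\to0$ in trace norm.

\emph{Exponential decay.} For an operator $X$ on the memory and any spectator, define the seminorm $|X|=\lim_m\|\mathcal{T}^m(X)\|_1$. We claim that there are $m$ and $C$, independent of the spectator, such that
\begin{equation}\label{eq.contraction}
\|\mathcal{T}^m(X)\|_1\le\tfrac12\|X\|_1+C|X| .
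\end{equation}
Choose a basis $\{b_j\}$ of the $D\times D$ matrices which extends a basis of the null space of $|\cdot|$, and write $X=\sum_jb_j\otimes R_j$. For $\|B\|\le1$, the map $X\mapsto\sum_j\Tr(BR_j)b_j$ contracts the trace norm and commutes with $\mathcal{T}^m$, so it also contracts $|\cdot|$. By equivalence of norms in finite dimension, and taking the supremum over $B$, we get $\|R_j\|_1\le C\|X\|_1$ for all $j$, and $\|R_j\|_1\le C|X|$ when $b_j$ is outside the null space. For the remaining $j$ we have $\|\mathcal{T}^m(b_j)\|_1\to0$, which proves \eqref{eq.contraction}.

On operators $X=PXP$, taking the off-diagonal part commutes with $\mathcal{T}$. Hence $\|X_{n+k}-\mathcal{T}^k(X_n)\|_1\le C\mu^n$ uniformly in $k$. If $X_n\to0$, it follows that $|X_n|\le C\mu^n$, and then $\|X_{n+m}\|_1\le\frac12\|X_n\|_1+C\mu^n$. Thus $X_n$ decays exponentially, and \eqref{eq.reduction}, \eqref{eq.fX} give $F_n=O(n)$.
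\end{proof}

\section{Probe states for an efficiently monitored environment}\label{sec.achieve}

We now let the chain depend on $n$. The idea is to replace the purifications of $\xi_0$ and $\xi_1$ by pure states of short blocks of probes, which produce almost the same record. We use superpositions with random phases, as was done in \cite{ZMJ} for codes against Lindblad noise, with blocks of length proportional to $n$. Here the record is classical, and blocks of logarithmic length suffice.

\begin{theorem}\label{th.achieve}
Consider an efficiently monitored channel with $\kappa_*>0$, such that some $A_c^\theta$ has rank at least two. For every $\epsilon>0$ there are Markov chains with $\log D=O(\log n)$ and $F_n\ge(1-\epsilon)\kappa_*n^2$ for all large $n$.
\end{theorem}

The rank assumption is automatic in the model of \cite{CG}. If all $A_c$ had rank at most one, each $A_c^\dagger GA_c$ would be a multiple of $E_c$, and $H=\sum_cA_c^\dagger GA_c$ would lie in $\mathcal{S}$.

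\begin{proof}
Mix an optimal pair in \eqref{eq.kappa} with a small amount of $\one/d$. This gives full rank states $\xi_0,\xi_1$ with the same outcome distribution $q(c)=\Tr\xi_aE_c$, and with $(g_0-g_1)^2\ge(1-\epsilon/2)\kappa_*$, where $g_a=\Tr H\xi_a$. The Hilbert--Schmidt norm of a positive operator of rank at least two is smaller than its trace. So there is $0<\gamma<1$ with
\[
\sum_c\|\xi_a^{1/2}E_c\xi_a^{1/2}\|_2\le\gamma,\qquad \|\xi_a\|_2\le\gamma,\qquad a=0,1 .
\]
Let $\sigma=\xi_a^{\otimes m}=\sum_x\lambda_x|x\rangle\langle x|$, and put $\varphi_a=\sum_x\sqrt{\lambda_x}e^{i\vartheta_x}|x\rangle$ with independent uniform phases $\vartheta_x$. For Hermitian $X$, the variable $\langle\varphi_a|X|\varphi_a\rangle$ has mean $\Tr\sigma X$ and variance
\[
\sum_{x\neq y}\lambda_x\lambda_y|X_{xy}|^2\le\|\sigma^{1/2}X\sigma^{1/2}\|_2^2 .
\]
Apply this to $E_{c_1}\otimes\dots\otimes E_{c_m}$ and to $\bar H$. If $q_a$ is the distribution of the record of $\varphi_a$, then
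\[
\E\|q_a-q^{\otimes m}\|_1\le\gamma^m,\qquad \E\,|\langle\varphi_a|\bar H|\varphi_a\rangle-mg_a|\le m\|H\|\gamma^m .
\]
We fix phases for which both quantities are at most twice these bounds, and take $m=\lceil2\log n/\log(1/\gamma)\rceil$.

The memory consists of a qubit holding the label $a$, and a buffer $\bigoplus_{j=0}^{m-1}(\mathbb{C}^d)^{\otimes j}$. If $j\geq1$, the isometry $V$ emits the first system of the buffer. If $j=0$, it creates $\varphi_a$, emits the first system and stores the other $m-1$. Thus $D\le2d^m$. Starting with an empty buffer and an equal superposition of labels, we obtain $\Psi_n=(\Psi^0+\Psi^1)/\sqrt2$. Each $\Psi^a$ is a product of $N=\lfloor n/m\rfloor$ vectors $W^{\otimes m}\varphi_a$ and at most one incomplete block.

For a complete block, $i\,\partial_\theta W^{\otimes m}\varphi_a$ equals $\langle\varphi_a|\bar H|\varphi_a\rangle W^{\otimes m}\varphi_a$ plus an orthogonal vector of norm $O(m)$. The orthogonal contributions of different blocks are orthogonal to each other. So with $\Gamma=\sum_ag_a|a\rangle\langle a|$,
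\[
\|i\dot\Psi_n-n\Gamma\Psi_n\|\le C(m\sqrt N+m+n\gamma^m)=O(\sqrt{n\log n}).
\]
Let $Q_a$ be the distribution of the whole record in branch $a$. Then $\frac12\|Q_0-Q_1\|_1\le2(N+1)\gamma^m\to0$. By (A3), the QFI of $\rho_n$ for the generator $\Gamma$ is
\[
(g_0-g_1)^2\sum_{\underline c}\frac{2Q_0(\underline c)Q_1(\underline c)}{Q_0(\underline c)+Q_1(\underline c)}\ \ge\ (g_0-g_1)^2\Big(1-\tfrac12\|Q_0-Q_1\|_1\Big).
\]
The theorem follows from (A1) and (A2).
\end{proof}

\section{Example of a channel requiring linear memory}\label{sec.linear}

In this section we show that Theorem \ref{th.achieve} fails badly if part of the environment is unobserved. The estimates obtained here will be used again in the next section.

Each probe consists of two qubits, and $G=\sigma_z\otimes\one$. For a two-qubit Pauli operator $Q$ and $s=\pm1$ let $\Pi_{Q,s}=(\one+sQ)/2$. Let
\[
\mathcal{A}=\{\sigma_x,\sigma_y\}\otimes\{\one,\sigma_x,\sigma_y,\sigma_z\}
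\]
be the set of the eight Pauli operators which anticommute with $G$. After the rotation $e^{-i\theta G}$, the environment measures a uniformly random $Q\in\mathcal{A}$ and reports $(Q,s)$, but keeps the probe. Thus $W_\theta=Je^{-i\theta G}$, with
\[
J=8^{-1/2}\sum_{Q\in\mathcal{A},\,s}|Q,s\rangle_O\otimes\big(|Q,s\rangle\otimes\Pi_{Q,s}\big)_E .
\]
We denote the resulting channels to the experimenter and to the environment by
\[
\Phi(X)_{Q,s}=\tfrac18\Tr(\Pi_{Q,s}X),\qquad \mathcal{E}(X)=\tfrac18\sum_{Q,s}|Q,s\rangle\langle Q,s|\otimes\Pi_{Q,s}X\Pi_{Q,s}.
\]
Since $\mathcal{E}(G)=0$, the Hamiltonian $H=G$ is orthogonal to $\mathcal{S}$, and $\kappa_*=4$. An optimal pair is $\xi_a=|a\rangle\langle a|\otimes\one/2$. The second qubit hides $a$ from the environment, like the shield of a private state \cite{HHHO}.

\begin{theorem}\label{th.linear}
For this channel, every state of $n$ probes without ancillas has $F_n\le4(2+\sqrt3)\,n$. Every state of $n$ probes and a noiseless ancilla of dimension $D$ has
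\[
F_n\le Cn\log(2nD),
\]
with a universal constant $C$. In particular, Heisenberg scaling requires $\Omega(n)$ memory qubits.
\end{theorem}

The usual bounds \cite{Fujiwara,Escher,DKG} cannot give this, since they remain valid with arbitrary ancillas. We use instead the `less noisy' comparison of classical channels \cite{Korner}, in its $\chi^2$ form \cite{Makur}. Related orders for quantum channels, with and without a reference system, are studied in \cite{Hirche}. For a measurement $\mathcal{N}$, a positive operator $\xi$ and a Hermitian $X$, let
\[
\chi_{\mathcal{N}}(\xi,X)=\sum_k\mathcal{N}(X)_k^2/\mathcal{N}(\xi)_k ,
\]
with $0/0=0$ and $x/0=\infty$ for $x>0$. For $X=\dot\xi$ this is the Fisher information of the outcome.

Every $Q\in\mathcal{A}$ commutes with exactly three other elements of $\mathcal{A}$, and these three anticommute with each other. For instance, the partners of $\sigma_x\otimes\one$ are $\sigma_x\otimes\sigma_{x,y,z}$, and those of $\sigma_x\otimes\sigma_x$ are $\sigma_x\otimes\one$ and $\sigma_y\otimes\sigma_{y,z}$. The other cases follow by symmetry. There are therefore $12$ commuting pairs. Let $\Phi'$ be the following measurement. With probability
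\[
\eta=\tfrac12\big(1+1/\sqrt3\big)<1
\]
it measures both members of a uniformly random commuting pair, and reports the pair and the results. Otherwise it discards the probe and reports a blank.

\begin{lemma}\label{lem.noisy}
For all $m$, and all $\xi\ge0$ and Hermitian $X$ on $m$ probes, $\chi_{\Phi^{\otimes m}}(\xi,X)\le\chi_{\Phi'^{\otimes m}}(\xi,X)$.
\end{lemma}

\begin{proof}
Let $m=1$. By monotone convergence and homogeneity we may assume $\xi>0$ and $\Tr\xi=1$. Subtracting $(\Tr X)\xi$ from $X$ lowers both sides by $(\Tr X)^2$, so we may also assume $\Tr X=0$. Put
\[
r_Q=\Tr\xi Q,\qquad v_Q=1-r_Q^2,\qquad t_Q=\Tr(XQ)/\sqrt{v_Q}.
\]
Then $\chi_\Phi=\frac18\sum_Qt_Q^2$.

For a commuting pair $Q,R$, let $c_{QR}$ be the correlation coefficient of the two results in the state $\xi$. The observable $f=t_QQ/\sqrt{v_Q}+t_RR/\sqrt{v_R}$ has $\Tr Xf=t_Q^2+t_R^2$ and variance at most $(1+|c_{QR}|)(t_Q^2+t_R^2)$. By the Cauchy--Schwarz inequality, the joint measurement of $Q$ and $R$ satisfies
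\begin{equation}\label{eq.pair}
\chi\ \ge\ \frac{(\Tr Xf)^2}{\Var f}\ \ge\ \frac{t_Q^2+t_R^2}{1+|c_{QR}|}.
\end{equation}
Fix $Q$, and let $y_R$ be the conditional mean of a partner $R$ given the result of $Q$. Then
\[
c_{QR}^2\le\frac{\E y_R^2-r_R^2}{1-r_R^2}\le\E y_R^2 .
\]
The three partners anticommute, so their squared means add up to at most one in any state. Hence $\sum_Rc_{QR}^2\le1$, and by convexity $\sum_R(1+|c_{QR}|)^{-1}\ge3/(1+1/\sqrt3)=3/(2\eta)$. Summing \eqref{eq.pair} over the pairs gives
\[
\chi_{\Phi'}\ge\frac{\eta}{12}\cdot\frac{3}{2\eta}\sum_Qt_Q^2=\chi_\Phi .
\]

For general $m$, replace $\Phi$ by $\Phi'$ on one probe at a time. For each fixed list of outcomes on the other probes, $\xi$ and $X$ reduce to a positive and a Hermitian operator on the chosen probe. Apply the case $m=1$ to them and sum over the lists.
\end{proof}

The last step uses that all the other systems end up classical, and it is not available with a quantum ancilla. To include an ancilla we show that high frequencies in $\theta$ are exponentially damped, so that its dimension enters only through a logarithm. Note that $\Phi'$ is a measurement of the output of the erasure channel $\Lambda$, which transmits the probe with probability $\eta$.

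\begin{lemma}\label{lem.smooth}
Let $X$ be an operator on $m$ probes and an ancilla $\mathbb{C}^r$, with $\|X\|_1\le1$. Let $u(\theta)=(\Phi^{\otimes m}\otimes{\rm id})(e^{-i\theta\bar G}Xe^{i\theta\bar G})$ and $\Omega=\sqrt{m\log(2rm)}$. Then $\|u^{(j)}(\theta)\|_1\le C\Omega^j$ for $j=1,2,3$ and all $\theta$, with a universal constant $C$.
\end{lemma}

\begin{proof}
Expand $e^{-i\theta\bar G}Xe^{i\theta\bar G}=\sum_\omega e^{-i\theta\omega}X_\omega$, where $\omega$ runs over integers with $|\omega|\le2m$. Each $X_\omega$ is a Fourier coefficient, so $\|X_\omega\|_1\le1$. Put $\varepsilon=1-\eta$ and suppose first that $r=1$.

Let $|j\rangle$ be an eigenbasis of $G$ with eigenvalues $\zeta_j=\pm1$, and let $|\emptyset\rangle$ be the erasure flag. For real $\lambda$ define
\[
L_0(\lambda)=\sqrt\eta\,e^{\lambda G},\qquad L_j(\lambda)=\sqrt\varepsilon\,e^{-\lambda\zeta_j\eta/\varepsilon}|\emptyset\rangle\langle j|,\quad j=1,\dots,4 .
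\]
On one probe, $\Lambda(e^{\lambda G}\,\cdot\,e^{-\lambda G})=\sum_kL_k(\lambda)\,\cdot\,L_k(-\lambda)^\dagger$. By Hoeffding's lemma,
\[
\sum_kL_k(\lambda)^\dagger L_k(\lambda)=\eta e^{2\lambda G}+\varepsilon e^{-2\lambda G\eta/\varepsilon}\le e^{\lambda^2/2\varepsilon^2}\one .
\]
The $m$th tensor power of this map therefore increases the trace norm by a factor of at most $e^{m\lambda^2/2\varepsilon^2}$. Since $e^{\lambda\bar G}X_\omega e^{-\lambda\bar G}=e^{\lambda\omega}X_\omega$, the choice $\lambda=\varepsilon^2\omega/m$ gives
\[
\|\Phi'^{\otimes m}(X_\omega)\|_1\le\|\Lambda^{\otimes m}(X_\omega)\|_1\le e^{-\varepsilon^2\omega^2/2m}.
\]
For Hermitian $Y$ with modulus $|Y|$, the Cauchy--Schwarz inequality and Lemma \ref{lem.noisy} yield
\[
\|\Phi^{\otimes m}(Y)\|_1^2\le\|Y\|_1\,\chi_{\Phi^{\otimes m}}(|Y|,Y)\le\|Y\|_1\,\chi_{\Phi'^{\otimes m}}(|Y|,Y)\le\|Y\|_1\|\Phi'^{\otimes m}(Y)\|_1 .
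\]
We apply this to the real and imaginary parts of $X_\omega$. For general $r$ we treat separately the $r^2$ blocks of $X$ in a basis of the ancilla. Altogether,
\[
\|(\Phi^{\otimes m}\otimes{\rm id})(X_\omega)\|_1\le2r^2e^{-\varepsilon^2\omega^2/4m}.
\]
For a large enough universal $K$, the frequencies $|\omega|>K\Omega$ thus contribute at most $1$ to the norm of $u$ and of each of its first three derivatives. As $\|u\|_1\le1$, the remaining part of $u$ is a trigonometric polynomial of degree at most $K\Omega$ and norm at most $2$. Bernstein's inequality, applied to each linear functional of unit norm, bounds its $j$th derivative by $2(K\Omega)^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.linear}]
Without ancillas, Lemma \ref{lem.noisy} bounds $F_n$ by the QFI obtained when $\Phi$ is replaced by $\Lambda$. The latter is at most $4n\eta/(1-\eta)=4(2+\sqrt3)n$, by the usual erasure bound \cite{Escher,DKG}. To check this, let $\tilde W$ dilate the rotation followed by $\Lambda$. Let $h_E$ act as $G/(1-\eta)$ on an erased probe, and as zero if there was no erasure. Replacing $i\partial_\theta\tilde W$ by $\Delta=i\partial_\theta\tilde W-h_E\tilde W$ does not change the derivative of the output. Since $\tilde W^\dagger\Delta=0$ and $\Delta^\dagger\Delta=\eta/(1-\eta)$, the bound follows from (A2).

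With an ancilla, let $p_\theta(x)$ be the outcome distribution of a fixed measurement which attains the QFI at the given $\theta$ \cite{BC}. Lemma \ref{lem.smooth} with $m=n$ and $r=D$ gives $\sum_x|p^{(j)}(x)|\le C\Omega^j$. Let $M_x$ be the maximum of $|p''(x)|$ within distance $1/\Omega$ of $\theta$. Integrating $|p'''|$ over this interval gives $\sum_xM_x\le C\Omega^2$. Since $p\ge0$, Taylor's formula gives $|p'|\le p/t+M_xt/2$ for $0<t\le1/\Omega$. Optimising over $t$, we get $p'^2\le2M_xp+4\Omega^2p^2$. Hence $F_n=\sum_xp'^2/p\le C\Omega^2$.
\end{proof}

\section{Example of a channel requiring logarithmic memory}\label{sec.log}

We now return to the model of \cite{CG} and show that the memory used in Theorem \ref{th.achieve} has the optimal order. The noise is a two-qubit version of monitored dephasing, and it may be arbitrarily weak.

With probability $p\in[0,1)$ nothing happens to the probe. Otherwise the environment measures one of the $14$ Pauli operators different from $\one$ and $G=\sigma_z\otimes\one$, chosen uniformly. The outcome is recorded, and the probe is then rotated:
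\[
A^\theta_0=\sqrt p\,e^{-i\theta G},\qquad A^\theta_{Q,s}=\sqrt{(1-p)/14}\;e^{-i\theta G}\,\Pi_{Q,s}.
\]
The span $\mathcal{S}$ is the orthogonal complement of $G$. Six of the $14$ operators commute with $G$, so $H=hG$ with $h=(3+4p)/7$, and $\kappa_*=4h^2$. Theorem \ref{th.achieve} applies to this channel.

\begin{theorem}\label{th.log}
For this channel there is a constant $C$, depending only on $p$, such that every Markov chain with memory dimension $D$ satisfies
\[
F_n\le C\,n^2\,\frac{\log(D\log n)}{\log n},\qquad n\geq3 .
\]
This remains true if a different isometry is used at each step.
\end{theorem}

The bound thus covers all open boundary matrix product states of bond dimension $D$ \cite{Schon}. It shows that $F_n\ge\kappa n^2$ requires $D\ge n^{\kappa/C}/\log n$. Combined with Theorem \ref{th.fixed}, it shows that \emph{every} fixed Markov chain has $F_n=O(n)$, although HNKS holds and the monitoring is efficient.

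The reason is that a small memory produces blocks of low rank, and such blocks cannot hide their mean of $\bar G$ from the record. Let $\mathcal{M}(X)_c=\Tr(E_cX)$ be the measurement which produces the record.

\begin{lemma}\label{lem.rank}
There is $B\ge2$, depending only on $p$, such that any two states $\xi_0,\xi_1$ of $m$ probes with rank at most $r$ satisfy
\[
|\Tr\bar G(\xi_0-\xi_1)|\le C\sqrt{m\log(2rm)}+B^m\|\mathcal{M}^{\otimes m}(\xi_0-\xi_1)\|_1^{1/2}.
\]
\end{lemma}

\begin{proof}
We use $J,\Phi,\mathcal{E}$ from the previous section as auxiliary objects. The kernel of $\mathcal{M}$ is spanned by $G$, and $\mathcal{E}(G)=0$. So $\mathcal{E}=\mathcal{L}\circ\mathcal{M}$ for some linear map $\mathcal{L}$. If $B_0$ is the largest trace norm of the image of a basis vector under $\mathcal{L}$, then
\[
\delta:=\|\mathcal{E}^{\otimes m}(\xi_0-\xi_1)\|_1\le B_0^m\|\mathcal{M}^{\otimes m}(\xi_0-\xi_1)\|_1 .
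\]
Let $\psi_0,\psi_1$ be purifications with an ancilla $\mathbb{C}^r$. The root fidelity of the two environment states is at least $1-\delta/2$. By Uhlmann's theorem there is a unitary $v$ on the outputs $O$ and the ancilla, such that the contraction $w=(J^{\otimes m})^\dagger vJ^{\otimes m}$ satisfies $\langle\psi_1|w|\psi_0\rangle\ge1-\delta/2$. Consequently $\|w\psi_0-\psi_1\|\le\sqrt\delta$ and $\|w^\dagger\psi_1-\psi_0\|\le\sqrt\delta$, and
\[
|\Tr\bar G(\xi_1-\xi_0)|\le|\langle\psi_1|[\bar G,w]|\psi_0\rangle|+2m\sqrt\delta .
\]
The first term on the right equals $|\Tr v\,u'(0)|$, where $u$ is the function in Lemma \ref{lem.smooth} for $X=|\psi_0\rangle\langle\psi_1|$. It is therefore at most $C\sqrt{m\log(2rm)}$. We take $B=2\max(1,\sqrt{B_0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.log}]
Suppose that $G$ is measured on every probe after the channel, with results $x_i=\pm1$. By (A3),
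\begin{equation}\label{eq.condvar}
F_n=4\,\E\Var\Big(\sum_ix_i\,\Big|\,\underline c\Big)\le4\,\E\Big(\sum_ix_i-\nu\Big)^2
\end{equation}
for any function $\nu$ of the record. We construct $\nu$ by predicting each block from the earlier part of the record. Small $n$ can be absorbed in $C$, so let $n$ be large and set
\[
m=\Big\lfloor\frac{\log n}{16\log B}\Big\rfloor,\qquad \ell=\lceil\sqrt n\,\rceil,\qquad \Omega=\sqrt{m\log(2D^2m)} .
\]
Divide the probes into $K=\lfloor n/\ell m\rfloor$ segments, each made of $\ell$ blocks of $m$ probes. Fewer than $\ell m$ probes are left over. For a block $b$, let $Y_b$ be the sum of its $x_i$, let $c_b$ be its record, and let $c_{<b}$ be the earlier record. Put
\[
\nu_b=\E[Y_b|c_{<b}],\qquad T_k=\sum_{b\in\text{segment }k}(Y_b-\nu_b),\qquad S_k=T_1+\dots+T_k .
\]
Below, $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

Fix $k$, and let $L$ be the sum of the $x_i$ in all segments before the $k$th. It takes at most $n+1$ values, and $S_{k-1}$ is a function of $L$ and the record of those segments. For $b$ in segment $k$ let $\nu_b'=\E[Y_b|L,c_{<b}]$. Then
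\begin{equation}\label{eq.cross}
\E[S_{k-1}T_k]=\sum_b\E[S_{k-1}(\nu'_b-\nu_b)]\le\|S_{k-1}\|_2\sum_b\|\nu'_b-\nu_b\|_2 .
\end{equation}

Condition on any event concerning the earlier probes. The memory is then in a state of rank at most $D$. Block $b$ is obtained from it by applying an isometry and tracing out the memory, so its state $\xi$ before the channel has rank at most $D^2$. The conditional mean of $Y_b$ is $h\Tr\bar G\xi$, and the conditional law of $c_b$ is $\mathcal{M}^{\otimes m}(\xi)$. Lemma \ref{lem.rank} therefore gives
\[
|\nu'_b-\nu_b|\le C\Omega+B^m\delta_b^{1/2},
\]
where $\delta_b$ is the $\ell^1$ distance between the laws of $c_b$ given $(L,c_{<b})$ and given $c_{<b}$.

By Pinsker's inequality, $\E\delta_b^2\le2I_b$, where $I_b=I(L;c_b|c_{<b})$ is the conditional mutual information. By the chain rule, $\sum_bI_b$ is at most the entropy of $L$, and so at most $\log(n+1)$. H\"older's inequality now gives
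\[
\sum_b\|\nu'_b-\nu_b\|_2\le C\ell\Omega+B^m\sum_b(2I_b)^{1/4}\le C\ell\Omega+\ell B^m\Big(\frac{2\log(n+1)}{\ell}\Big)^{1/4}\le C\ell\Omega .
\]
The last step uses $B^m\le n^{1/16}$ and $\ell\ge\sqrt n$.

Let $s=\max_k\|S_k\|_2$. Summing \eqref{eq.cross} over $k$ and using $|T_k|\le2\ell m$, we get $s^2\le CK\ell\Omega s+4K\ell^2m^2$. Hence
\[
s\le CK\ell\Omega+2\ell m\sqrt K\le Cn\sqrt{\frac{\log(2D^2m)}{m}}+2\sqrt{n\ell m}.
\]
With $\nu=\sum_b\nu_b$ in \eqref{eq.condvar} we have $F_n\le4(s+\ell m)^2$. Since $m$ is of order $\log n$ and $n\ell m=O(n^{3/2}\log n)$, the theorem follows.
\end{proof}

\section{Conclusions and outlook}

We showed that a fixed Markov chain gives either standard or Heisenberg scaling under any noise, according to whether the environment comes to distinguish its phases perfectly. Beyond qubit probes, it may be impossible to hide the phase with any fixed memory, even when HNKS holds. In the worst case the memory must grow as $\log n$ qubits for efficiently monitored noise followed by a rotation, and as $n$ qubits for general channels. In both cases this amount also suffices to approach the optimal Heisenberg constant. Efficient monitoring can thus be seen as an exponential saving in the noiseless quantum memory needed for Heisenberg scaling.

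Several questions remain. Theorems \ref{th.achieve} and \ref{th.log} show that the required dimension $D$ is polynomial in $n$, but they do not give matching exponents, and the block states come from a random construction. Our lower bounds concern specific channels. It would be useful to have a test which decides, for a given channel, whether a constant, logarithmic or linear memory is needed. Finally, we have considered only the local QFI, and the cost of estimating $\theta$ over a fixed interval is left open.

\section*{Appendix}

We collect the properties of the QFI used in the paper. For a state $\rho$ and a Hermitian operator $X$ let
\[
\|X\|_\rho=\sup\{\Tr XL: L=L^\dagger,\ \Tr\rho L^2\le1\}.
\]
The QFI of a family $\rho_\theta$ is $\|\dot\rho\|_\rho^2$. The supremum is attained by the normalised symmetric logarithmic derivative, and measuring this operator attains the QFI \cite{BC}.

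(A1) The quantity $\|\cdot\|_\rho$ obeys the triangle inequality, being a supremum of linear functionals. By Kadison's inequality it does not increase when a channel is applied to both $X$ and $\rho$. Taking $L$ to be the sign of $X$ gives $\|X\|_1\le\|X\|_\rho$.

(A2) If $\rho=\Tr_E|\Psi\rangle\langle\Psi|$ and $X=\Tr_E(|\Xi\rangle\langle\Psi|+|\Psi\rangle\langle\Xi|)$, then $\|X\|_\rho\le2\|\Xi\|$. Indeed, $\Tr XL=2\,{\rm Re}\langle\Psi|L|\Xi\rangle$ and $\|L\Psi\|\le1$. Together with (A1), this means that changing $\dot\Psi$ by a vector $\Xi$ changes the square root of the QFI by at most $2\|\Xi\|$.

(A3) Let $\rho=\sum_cp(c)|\Psi_c\rangle\langle\Psi_c|\otimes|c\rangle\langle c|$ be rotated by a generator $\Gamma$ acting on the first factor. The QFI is additive over the blocks and is four times the variance for a pure state, so it equals $4\sum_cp(c)\Var_{\Psi_c}(\Gamma)$.

(A4) If a state $\rho'$ commutes with $\Gamma$, then the QFI of $e^{-it\Gamma}\rho e^{it\Gamma}$ is at most $16\|\Gamma\|^2\|\rho-\rho'\|_1$. To see this, write $[\Gamma,\rho]=[\Gamma,\sqrt\rho]\sqrt\rho+\sqrt\rho\,[\Gamma,\sqrt\rho]$. The Cauchy--Schwarz inequality for the Hilbert--Schmidt norm gives
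\[
\|-i[\Gamma,\rho]\|_\rho\le2\|[\Gamma,\sqrt\rho]\|_2\le4\|\Gamma\|\,\|\sqrt\rho-\sqrt{\rho'}\|_2 ,
\]
and $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$ by the Powers--St{\o}rmer inequality \cite{PS}.

\end{document}
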